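# Polariton amplification without a threshold limit on the gain in 1D microcavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The amplification of polaritons by a non-resonantly pumped reservoir in a one-dimensional microcavity is studied analytically. An ordinary pump spot cannot be widened at will, because it condenses on its own. This limit is shown to disappear when the reservoir lies on the flanks of a suitable potential hill. In the mean-field model of a clean wire, including losses, blueshift, energy relaxation and exciton diffusion, the structure is proved to stay below threshold however long it is made. Its net small-signal gain grows exponentially with length over a fixed energy band, and the signal keeps its energy and velocity. For published GaAs parameters, the gain at 1.5 meV exceeds 75 over 200 μm and 10⁴ over 400 μm.

---

An amplifier is useful only as long as it does not oscillate. For light in a fibre, oscillation is prevented by removing reflections, and the gain can then be raised by lengthening the active region. Massive bosons pose a further difficulty. Their dispersion has a minimum, and particles near it remain in the active region without any mirror. An extended region of net gain therefore tends to form a condensate of its own.

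Microcavity polaritons are in this situation, and their short lifetime makes amplification necessary for transport. Wertz *et al.* measured a gain above 4 for condensates crossing a pulsed reservoir in a GaAs wire [1]. That reservoir was above threshold, and the signal lost energy and speed at each passage. Niemietz *et al.* reached a gain of 7 by compensating the blueshift with a trap, and identified a trade-off between gain and condensation in the trap [2]. Guided polaritons, which have no band minimum, have shown a gain of 55 in ZnO [3], as well as compensation of propagation losses [4]. The factors 4, 7 and 55 all compare the signal with and without amplification. Parametric scattering [5] and pulsed seeding of condensation [6] give larger factors, but concern local gain rather than transmission along a channel. Theoretical work has turned to one-way transport, in chiral edge states [7] or non-reciprocal chains [8].

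In this letter, I show that self-condensation places no limit on the steady gain of an ordinary, reciprocal wire with parabolic dispersion. I give an explicit potential and pump profile, prove that all modes decay, and prove a lower bound on the net gain that grows exponentially with length. The stabilizing effect of a frequency gradient is known in plasmas [9] and in hydrodynamics [10], and outflow from a small pump spot is familiar for polaritons [11]. The proofs use complex scaling, in the manner of Ref. [12], and the coupled-wave form of the WKB method [13]. To my knowledge, the construction and the two bounds are new.

The model is that of Ref. [1], with a static potential $U(x)$ added and a continuous pump $P(x)$:

$$
i\hbar\,\partial_t\psi=\left[-\epsilon(1-i\lambda n)\partial_x^2+U+cn+\alpha|\psi|^2-i\eta\right]\psi, \tag{1}
$$

$$
\partial_t n=D\,\partial_x^2n-n/\tau_R-\gamma n|\psi|^2+P. \tag{2}
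$$

Here $n$ is the reservoir density, $\epsilon=\hbar^2/2m$ and $\eta=\hbar/2\tau$, with $\tau$ the polariton lifetime. The constant $c=\alpha+ig$ combines the blueshift $\alpha\ge0$ and the gain $g=\hbar\gamma>0$. Energy relaxation is proportional to $n$, with a material constant $\lambda\ge0$. For polaritons at rest, gain balances loss at the density $n_t=\eta/g$. The wire is taken to be infinite.

A weak field does not perturb the reservoir to first order. For $\psi\propto e^{-iEt/\hbar}$ it obeys

$$
-\epsilon b\,\psi''+V\psi=z\psi,\qquad b=1-i\lambda n,\quad V=U+cn,\quad z=E+i\eta. \tag{3}
$$

The continuum states decay with the bare lifetime. The system is thus below threshold when Eq. (3) has no normalizable solution with $\mathrm{Im}\,E\ge0$.

The limit to be overcome is seen in a solvable case. Take $\lambda=0$, a flat wire, and a spot $n=n_0\,\mathrm{sech}^2(x/L)$ with $n_0>n_t$. As shown in the Supplementary Information, such a spot can be below threshold only if

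$$
\int\max(gn-\eta,0)\,dx<2\sqrt{\epsilon|c|n_0}, \tag{4}
$$

whatever its width. In the ray approximation, a signal whose kinetic energy stays above $|c|n_0$ then gains less than $e^2\approx7$ in one passage.

Now place the same spot on a step, $U=-(\Delta/2)\tanh(x/L)$. It is below threshold for every $L$ if and only if

$$
\Delta\ge4|c|\sqrt{n_0(n_0-n_t)}. \tag{5}
$$

A fixed drop in potential can therefore stabilize an arbitrarily long active region. Equation (5) also shows that ray arguments cannot establish stability. For $\alpha=0$, any $\Delta>0$ sweeps every classical particle out of the spot, yet wide spots still condense if the step is too low.

The amplifier uses two slopes, so that the signal leaves at the level at which it entered. With $r(x)=1/(1+x^2/L^2)$, take

$$
U=U_0\,r^2,\qquad n=N r^3(1-r)+n_1r^2. \tag{6}
$$

The reservoir has two lobes, near $x=\pm L/\sqrt3$. The summit, where a polariton could remain at rest, carries only the small density $n_1$ and is lossy. The parameters are chosen such that

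$$
0<n_1<n_t\le\frac{N}{60},\qquad |c|N\le U_0\le\frac{g}{3\lambda},\qquad L\ge\xi\equiv\sqrt{\epsilon/U_0}. \tag{7}
$$

This is possible in any material with $180\,\lambda\eta|c|\le g^2$. Despite diffusion, a non-negative pump produces exactly the profile (6) whenever

$$
L^2\ge D\tau_R\,(5+2N/n_1). \tag{8}
$$

A signal $e^{ikx}$ of real energy $E$, with $k=\sqrt{z/\epsilon}$, is transmitted as $Te^{ikx}$. I define the net gain as the intensity ratio of these two waves at $x=2L$ and $x=-2L$:

$$
G=|T|^2e^{-8L\,\mathrm{Im}\,k}.
$$

It includes the propagation loss over this segment of length $4L$, which holds about 96% of the reservoir.

The main result is that conditions (7) have the following two consequences.

*(i) The amplifier is below threshold at every length. Each mode satisfies*

$$
\mathrm{Im}\,E\le-g\,(n_t-n_1)<0. \tag{9}
$$

*(ii) For every signal energy in the band $3U_0/2\le E\le g/2\lambda$,*

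$$
\ln G\ \ge\ L\left[0.19\,(N+8n_1)\,\frac{g-\lambda\bar K}{\sqrt{\epsilon\bar K}}-\frac{5.4\,\eta}{\sqrt{\epsilon E}}\right]-\frac{34\,\xi}{L}, \tag{10}
$$

*where $\bar K=E-7U_0/16$. The bracket is positive and does not depend on $L$.*

Both inequalities follow from Eq. (3) without approximation. Stretching the structure raises the gain without bound, while the peak density, the hill height, the band and the guaranteed decay rate all stay fixed. The gain is therefore not the narrow resonance of a device approaching threshold. The output has the same energy and velocity as the input, because the reservoir is stationary and $U$ vanishes on both sides.

As an example, take the parameters of Ref. [1]:

- $m=4\times10^{-5}m_0$ and $\tau=30$ ps, so that $\epsilon=0.9525$ meV μm² and $\eta=0.01097$ meV;
- $\alpha=5.14\times10^{-4}$ meV μm and $\gamma=3\times10^{-3}$ μm ps⁻¹, so that $g=1.975\times10^{-3}$ meV μm and $n_t=5.56$ μm⁻¹;
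- $D\tau_R=15$ μm²;
- $\lambda=(0.2/1200)$ μm, the fitted relaxation parameter divided by the peak density used there.

The choice $U_0=1$ meV, $N=400$ μm⁻¹ and $n_1=5$ μm⁻¹ satisfies Eqs. (7) and (8) for all $L\ge50$ μm. A hill of this height corresponds roughly to narrowing a wire from 3.5 to 2.3 μm. Equation (10) gives the following lower bounds on $G$.

| Length $4L$ | $E=1.5$ meV | $E=2.0$ meV | $E=2.5$ meV |
|---|---|---|---|
| 200 μm | 75 | 21 | 9 |
| 400 μm | 15 000 | 1200 | 250 |

The first entry has the wire length and signal energy of Ref. [1]. An unpumped flat wire of that length transmits 16% of the signal.

These figures are small-signal values for an ideal wire, unlike the measured gains quoted above. The reservoir saturates at polariton densities of order $1/\gamma\tau_R$, about 1 μm⁻¹ here, and spontaneous emission is absent from Eq. (1). Moreover, slow polaritons that turn around on a flank can be amplified much more strongly than the signal. Their spontaneous emission, and their feedback from wire ends or disorder [14], will limit a real device, possibly well below the tabulated values. I have not proved a tolerance to these effects.

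In summary, self-condensation does not bound the gain of a non-resonantly pumped polariton wire in the model of Ref. [1]. Pumping the flanks of a hill gives arbitrarily large broadband gain below threshold, with no loss of signal energy. It requires neither phase matching nor non-reciprocity.

## Supplementary Information

### Continuation to complex positions

Conditions (7) imply

$$
n_1<N/60,\qquad \eta\le U_0/60,\qquad \lambda N\le1/3.
$$

Let $\Sigma$ be the closed double sector $0\le\arg(\pm x)\le\pi/4$. It is bounded by the real axis and by the line $x=e^{i\pi/4}s$, with $s$ real. The functions $n$ and $V$ are analytic in $\Sigma$ and decay there as $|x|^{-4}$.

On the tilted line, define $\chi\in[0,\pi/2)$ by $\tan\chi=s^2/L^2$, and set $h=\cos^3\chi\sin\chi\le3\sqrt3/16$. Then $r=e^{-i\chi}\cos\chi$ and $1-r=ie^{-i\chi}\sin\chi$, so that

$$
\mathrm{Im}\,r^2=-2h,\qquad |r^3(1-r)|=h,\qquad \left|\frac{dr}{ds}\right|^2=\left|\frac{d\chi}{ds}\right|^2=\frac{4h}{L^2}. \tag{S1}
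$$

The profiles (6) were chosen to make the same function $h$ appear in all three expressions.

Write $c=|c|e^{i\theta}$, with $0<\theta\le\pi/2$. Then $\mathrm{Im}(cr^2)=|c|\cos^2\chi\,\sin(\theta-2\chi)\le g$. Using $|c|N\le U_0$, we obtain on the line

$$
\mathrm{Im}\,V\le gn_1-U_0h. \tag{S2}
$$

We also have $|3-4r|^2=9-8\cos^2\chi$ and $\cos\chi\sqrt{9-8\cos^2\chi}\le9/\sqrt{32}$. Hence

$$
\left|\frac{dn}{dr}\right|=\left|Nr^2(3-4r)+2n_1r\right|\le1.63\,N\cos\chi. \tag{S3}
$$

On the real axis $r^3(1-r)\le27/256$. The maximum principle then gives, throughout $\Sigma$,

$$
|b-1|\le\lambda N\left(\frac{3\sqrt3}{16}+\frac1{60}\right)<\frac18. \tag{S4}
$$

Equation (3) can therefore be written $\psi''+Q\psi=0$, where $Q=(z-V)/\epsilon b$ is analytic in $\Sigma$ and $Q-k^2=O(|x|^{-4})$.

Let $\mathrm{Im}\,z>0$, so that $0<\arg k<\pi/2$. The solution that decays at $+\infty$ is $f_+=e^{ikx}M(x)$, where

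$$
M(x)=1+\int_0^\infty\frac{e^{2ik\rho}-1}{2ik}\,\left[k^2-Q(x+\rho)\right]M(x+\rho)\,d\rho.
$$

For $x$ in the right half of $\Sigma$, the path stays in $\Sigma$ and the first factor is bounded by $1/|k|$. The Volterra iteration converges uniformly. Thus $M$ is analytic there, with $M\to1$ and $M'\to0$ at infinity.

Since $0<\arg(kx)<3\pi/4$, the function $f_+$ also decays exponentially along the tilted line. By symmetry, the same holds for $f_-(x)=f_+(-x)$ on the left. A normalizable mode with $\mathrm{Im}\,z>0$ is proportional to both $f_+$ and $f_-$, so it decays at both ends of the tilted line.

### Absence of condensation

Modes with $\mathrm{Im}\,z\le0$ already satisfy Eq. (9). For any other mode, $u(s)=\psi(e^{i\pi/4}s)$ obeys

$$
i\epsilon b\,u''+Vu=zu,
$$

where primes on the tilted line denote $d/ds$. Multiply by $u^*$, integrate by parts and take the imaginary part:

$$
\mathrm{Im}\,z\int|u|^2ds=\int\left[-\epsilon\,\mathrm{Re}\,b\,|u'|^2-\epsilon\,\mathrm{Re}(b'u^*u')+\mathrm{Im}\,V\,|u|^2\right]ds.
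$$

Completing the square in $|u'|$ gives

$$
\mathrm{Im}\,z\le\sup_s\left[\mathrm{Im}\,V+\frac{\epsilon|b'|^2}{4\,\mathrm{Re}\,b}\right].
$$

By Eqs. (S1), (S3) and (S4), and because $L\ge\xi$,

$$
\frac{\epsilon|b'|^2}{4\,\mathrm{Re}\,b}\le\frac87\left(\frac{1.63}{3}\right)^2\frac{\epsilon h}{L^2}\le U_0h.
$$

Together with Eq. (S2), this yields $\mathrm{Im}\,z\le gn_1$, which is Eq. (9).

### Lower bound on the gain

Let $E$ be real and in the stated band. The proof compares $T$ with its WKB value along the tilted line, and then evaluates that value on the real axis.

*Absence of turning points.* On the real axis $r^2+r^3(1-r)\le r(2-r)\le1$, so

$$
\mathrm{Re}\,V\le(1+1/60)\,U_0. \tag{S5}
$$

On the tilted line,

$$
\mathrm{Re}\,V\le U_0\cos^2\chi\left(\cos2\chi+\tfrac12\sin2\chi\right)+\frac{U_0}{60}\le\left(\frac{\sqrt5}{2}+\frac1{60}\right)U_0.
$$

By the maximum principle, $\mathrm{Re}(z-V)\ge0.365\,U_0$ throughout $\Sigma$. With Eq. (S4), this shows that the principal root $q=\sqrt Q$ is analytic and non-zero in $\Sigma$, and tends to $k$ at infinity.

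On the tilted line, set $p=e^{i\pi/4}q$. Equation (S2) gives $0<\arg(z-V)<\pi/2$, and Eq. (S4) gives $|\arg b|<0.126$. Therefore $\arg p$ lies between $\pi/4-0.063$ and $\pi/2+0.063$. Since $|p|^2\ge(8/9)(0.365)/\xi^2$, we have

$$
\mathrm{Im}\,p\ge0.376/\xi. \tag{S6}
$$

*Multiple reflections.* The function $u(s)=f_+(e^{i\pi/4}s)$ obeys $u''+p^2u=0$. Define forward and backward amplitudes $A$ and $C$ by

$$
u=p^{-1/2}e^{i\Phi}(A+C),\qquad u'=ip^{1/2}e^{i\Phi}(A-C),\qquad \Phi'=p.
$$

They satisfy exactly

$$
A'=\kappa C,\qquad C'=\kappa A-2ipC,\qquad \kappa=\frac{p'}{2p}=\frac{Q'}{4Q}.
$$

It follows that

$$
\left(|A|^2+|C|^2\right)'=4\,\mathrm{Re}\,\kappa\ \mathrm{Re}(AC^*)+4\,\mathrm{Im}\,p\,|C|^2\ \ge\ -\frac{|\kappa|^2}{\mathrm{Im}\,p}\left(|A|^2+|C|^2\right).
$$

Since $C(+\infty)=0$, integration shows that both amplitudes are bounded and that

$$
|A(-\infty)|^2\le e^{\delta}\,|A(+\infty)|^2,\qquad \delta=\int\frac{|\kappa|^2}{\mathrm{Im}\,p}\,ds.
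$$

Equation (S3) gives $|dV/dr|\le3.63\,U_0\cos\chi$, and so

$$
|\kappa|\le\frac14\left[\frac{3.63}{0.365}+\frac87\cdot\frac{1.63}{3}\right]\cos\chi\,|\chi'|\le2.65\cos\chi\,|\chi'|.
$$

By Eq. (S1), $|\chi'|\le1.14/L$. Hence $\int|\kappa|^2ds\le2.65^2\,(1.14/L)(\pi/2)<12.6/L$, and Eq. (S6) gives $\delta\le34\,\xi/L$.

The Wronskian $f_-\partial_xf_+-f_+\partial_xf_-$ is constant in $\Sigma$. On the real axis it equals $2ik/T$, and it is non-zero by Eq. (9). Evaluating it at $s\to-\infty$ gives

$$
T=\frac{A(+\infty)}{A(-\infty)}\,\exp\left[i\int(q-k)\,dx\right].
$$

By Cauchy's theorem, the integral can be moved from the tilted line to the real axis. Thus

$$
\ln|T|^2\ge-2\,\mathrm{Im}\int_{-\infty}^{\infty}(q-k)\,dx-\frac{34\,\xi}{L}. \tag{S7}
$$

*The integral on the real axis.* Put $y=x/L$, $K=E-U-\alpha n$ and $w=gn-\eta$, so that $z-V=K-iw$. Define $J=\epsilon|b|^2\,\mathrm{Re}\,q$, whose value at infinity is $J_0=\epsilon\,\mathrm{Re}\,k\ge\sqrt{\epsilon E}$. The identity $2\,\mathrm{Im}\,q=\mathrm{Im}\,Q/\mathrm{Re}\,q$ gives

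$$
-2\,\mathrm{Im}(q-k)=\frac{n\,(g-\lambda K)}{J}-\eta\left(\frac1J-\frac1{J_0}\right). \tag{S8}
$$

On the real axis $n\le N/8$, so $\lambda n\le1/24$ and $|w|\le U_0/8$. Equation (S5) gives $K\ge0.322\,E\ge0.483\,U_0$. Consequently

$$
J\le\sqrt\epsilon\,|b|^{3/2}(K^2+w^2)^{1/4}\le1.02\sqrt{\epsilon K}.
$$

The function $F(K)=(g-\lambda K)/\sqrt{\epsilon K}$ is positive, decreasing and convex for $0<K\le E$. Elementary integration gives

$$
\int n\,dy=\frac{\pi}{16}(N+8n_1),\qquad \int n\,r^2dy=\frac{7\pi}{256}N+\frac{5\pi}{16}n_1\ \ge\ \frac7{16}\int n\,dy.
$$

The mean of $K$ with weight $n$ is therefore at most $\bar K$. By Jensen's inequality,

$$
\int\frac{n\,(g-\lambda K)}{J}\,dy\ \ge\ \frac{\pi\,(N+8n_1)}{16\times1.02}\,F(\bar K)\ \ge\ 0.19\,(N+8n_1)\,F(\bar K). \tag{S9}
$$

For the second term of Eq. (S8), use $2(\mathrm{Re}\,q)^2=|Q|+\mathrm{Re}\,Q$, together with $|b|\ge1$ and $w\ge-\eta$:

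$$
J^2\ge\frac\epsilon2\left(|z-V|+K-\eta\lambda n\right)\ge0.32\,\epsilon E,\qquad J_0^2=\frac\epsilon2\left(|z|+E\right).
$$

The triangle inequality then gives

$$
J_0^2-J^2\le\epsilon\left[U+(|c|+\eta\lambda/2)\,n\right].
$$

Since $\eta\lambda\le g/180$, the integral of the right side over $y$ is at most $1.8\,\epsilon U_0\le1.2\,\epsilon E$. Also $JJ_0(J+J_0)\ge0.88\,(\epsilon E)^{3/2}$. Hence

$$
\int\left(\frac1J-\frac1{J_0}\right)dy\le\frac{1.4}{\sqrt{\epsilon E}}. \tag{S10}
$$

Finally, $8L\,\mathrm{Im}\,k=4L\eta/J_0\le4L\eta/\sqrt{\epsilon E}$. Combining this with Eqs. (S7)–(S10) proves Eq. (10). The first term of its bracket exceeds $5.7\,\eta/\sqrt{\epsilon E}$, because $gN\ge60\eta$, $g-\lambda\bar K\ge g/2$ and $\bar K<E$. The bracket is therefore positive.

### Pump profile

The stationary pump is $P=n/\tau_R-D\,\partial_x^2n$. From

$$
\partial_y^2r^j=2j(2j+1)\,r^{j+1}-4j(j+1)\,r^{j+2}
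$$

we find, with $f=r^3(1-r)$,

$$
\partial_y^2f=2r^4+40\,r(1-2r)f\le2r^2+5f,\qquad \partial_y^2r^2=(20r-24r^2)\,r^2\le5r^2.
$$

Thus $L^2\partial_x^2n\le5n+2Nr^2\le(5+2N/n_1)\,n$, and Eq. (8) implies $P\ge0$.

### Condensation threshold of a single spot

Let $\lambda=0$ and $V=-(\Delta/2)\tanh y+B\,\mathrm{sech}^2y$, with $B=cn_0$. This is the Rosen–Morse potential [15] with a complex coefficient. Define

$$
a_\pm=L\sqrt{(\mp\Delta/2-z)/\epsilon},\qquad \sigma=\sqrt{1/4-BL^2/\epsilon},\qquad \nu=\tfrac12(a_++a_-),
$$

taking roots with positive real part. Note that $\mathrm{Im}\,\sigma<0$. With $v=(1-\tanh y)/2$, the solution that decays on the right is

$$
\psi=v^{a_+/2}(1-v)^{a_-/2}\ {}_2F_1\!\left(\nu+\tfrac12+\sigma,\ \nu+\tfrac12-\sigma;\ 1+a_+;\ v\right).
$$

Its growing part on the left is proportional to $1/[\Gamma(\nu+\frac12+\sigma)\,\Gamma(\nu+\frac12-\sigma)]$. Modes therefore require $\nu=\sigma-\frac12-j$, with $j=0,1,\dots$

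Set $\beta=-\epsilon\nu^2/L^2$. Since $a_-^2-a_+^2=\Delta L^2/\epsilon$, we have $a_\pm=\nu\mp\Delta L^2/(4\epsilon\nu)$. A mode is normalizable exactly when $\mathrm{Re}\,\nu>0$ and $4|\beta|>\Delta$. Its eigenvalue is

$$
z=\beta+\frac{\Delta^2}{16\beta},\qquad \mathrm{Im}\,z=\mathrm{Im}\,\beta\left(1-\frac{\Delta^2}{16|\beta|^2}\right).
$$

From $0<\mathrm{Re}\,\nu<\mathrm{Re}\,\sigma$ and $\mathrm{Im}\,\nu=\mathrm{Im}\,\sigma$ we get $0<\mathrm{Im}\,\beta<\mathrm{Im}\,B$. From $|\nu|^2\le|\sigma-\frac12|^2<|\sigma^2-\frac14|$ we get $|\beta|<|B|$. Every mode thus satisfies

$$
\mathrm{Im}\,z<gn_0\left(1-\frac{\Delta^2}{16|c|^2n_0^2}\right).
$$

If $\Delta<4|B|$, the $j=0$ mode exists for large $L$ and approaches this bound, since $\beta\to B$. The spot is therefore below threshold for all $L$ exactly when the right side is at most $\eta$. This is Eq. (5).

For $\Delta=0$ and $j=0$,

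$$
\mathrm{Im}\,z=\frac{2\epsilon}{L^2}\,\mathrm{Re}\,\nu\ |\mathrm{Im}\,\sigma|=gn_0-\frac{\epsilon}{L^2}|\mathrm{Im}\,\sigma|,
$$

and the mode exists whenever this quantity is positive. Moreover, $|\mathrm{Im}\,\sigma|^2=(|\sigma^2|-\mathrm{Re}\,\sigma^2)/2\le|B|L^2/\epsilon$. Staying below threshold thus requires $(gn_0-\eta)L<\sqrt{\epsilon|B|}$. Equation (4) follows from $gn-\eta\le(gn_0-\eta)\,\mathrm{sech}^2y$.

### Gain of slow polaritons

The following is a ray estimate and is not used in the proofs. Neglect losses, relaxation, blueshift and $n_1$. A polariton that climbs one flank of the hill and turns around at $r=r_0$ returns with a gain $R$ given by

$$
\ln R\approx\frac{gNL}{\sqrt{\epsilon U_0}}\int_0^{r_0}\frac{r\sqrt{r(1-r)}}{\sqrt{r_0^2-r^2}}\,dr\ \le\ \frac{gNL}{2\sqrt{\epsilon U_0}}.
$$

The last expression is about 20 for the 200 μm example. An external reflector that returns more than a fraction of about $1/R$ of these polaritons would restore oscillation.
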